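\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\crr}{cr}
\DeclareMathOperator{\spann}{span}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\title{The Ehrlich--Aberth Method Is Not Generally Convergent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Ehrlich--Aberth method approximates all zeros of a polynomial at once.
  We read it as a M\"obius invariant point-insertion rule and study it on
  polygons that collapse to a point. Asymptotic analysis shows that the
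  iteration forgets the cross-ratios of a small, nearly regular polygon and
  remembers only three numbers. From this we construct attracting cycles.
  Hence, in every degree $d \geq 36$, the method fails on an open set of
  polynomials and starting vectors. If $36$ divides $d$, this happens
  arbitrarily close to $z^d + 1$, and even when the iteration starts from a
  large regular polygon.
\end{abstract}

\maketitle

\section{Introduction}

Finding all zeros of a polynomial is a basic task in computer algebra and in
geometric computing. It is often solved by simultaneous iterations, which
update one approximation per zero. The method of Ehrlich~\cite{ehrlich} and
Aberth~\cite{aberth} is among the most successful of these. It converges
cubically near simple zeros and is the basis of the package
MPSolve~\cite{bini,binirobol}. Its global behavior is known mainly from
experience, according to which it converges from practically every starting
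vector.

Complex dynamics turns this experience into a precise question. Following
Smale~\cite{smale}, an iteration is called \emph{generally convergent} if it
succeeds on an open dense set of polynomials and starting values.
McMullen~\cite{mcmullen} proved that no purely iterative algorithm in one
complex variable has this property in degree at least four. His theorem does not
cover simultaneous iterations. Reinke, Schleicher and Stoll~\cite{rss} used
computer algebra to find attracting cycles of the Weierstrass--Durand--Kerner
method, and they left the Ehrlich--Aberth method as an open problem.
Reinke~\cite{reinke} constructed orbits of both methods that diverge to
infinity, which does not decide whether failure can occur on an open set. To our
knowledge the problem has remained open in every degree $d \geq 3$.

In this paper we show that the Ehrlich--Aberth method is not generally
convergent in any degree $d \geq 36$ (Theorem~\ref{thm:main} and
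Corollary~\ref{cor:alldegrees}). The customary start on a large circle does not
prevent the failure (Corollary~\ref{cor:start}). We treat the standard form of
the method, in which all approximations are updated in parallel. The proof uses
no computer.

Our view of the method as a point-insertion rule comes from the work of M\"uller and Vaxman~\cite{mv} on the
curvature of discrete curves. They define new points by an equation between
cross-ratios, and analyze this rule while the given points collapse along a
curve $s$. In the limit the cross-ratio becomes a constant. What the rule
retains is the second order data of $s$, in the form of the point $s$ and a
second point $\tilde s = s - 2 s'^2/s''$. The Ehrlich--Aberth step is also a
cross-ratio equation, and it behaves similarly on collapsing points. For holomorphic $s$ and
$\omega = e^{2\pi\mathrm{i}/d}$, a collapsing polygon has vertices
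\begin{equation}
  \label{eq:jet}
  s(\eps\omega^j) = s + \eps s'\omega^j + \tfrac12 \eps^2 s''\omega^{2j} + \dots
\end{equation}
The first three terms belong to a M\"obius transformation and determine $s$,
$\eps s'$ and $\tilde s$. The later terms change the cross-ratios. We will see
that the iteration enlarges such a polygon, keeps $s$ and $\tilde s$ to first
order, and damps the later terms. We then arrange that the polygon collapses
again and again with its vertices in a different order. Each reordering turns
part of the retained data into cross-ratio data, which is subsequently damped.
The way a tangency is turned into an attracting cycle goes back to Gavrilov and
Shilnikov~\cite{gs} and Newhouse~\cite{newhouse}.

We fix notation in Section~\ref{sec:prel}. Section~\ref{sec:regular} treats the
insertion rule and its action on regular polygons. The asymptotic analysis of
small polygons follows in Section~\ref{sec:small}, and the cycles are
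constructed in Section~\ref{sec:cycles}. In Section~\ref{sec:consequences} we
draw the consequences and say what remains open.

\section{Preliminaries}
\label{sec:prel}

\subsection{Cross-ratio}

We use the convention
$$
  \crr(z_1, z_2, z_3, z_4)
  = \frac{(z_1 - z_2)(z_3 - z_4)}{(z_2 - z_3)(z_4 - z_1)}.
$$
This number is invariant under the M\"obius transformations
$z \mapsto (az + b)/(cz + e)$.

\subsection{The Ehrlich--Aberth method}

Let $q$ be a monic polynomial of degree $d$. We call a vector $z \in \C^d$ a
\emph{polygon} and index its vertices by $j \in \Z/d$. One step of the method is
the rational map
\begin{equation}
  \label{eq:ea}
  E_q(z)_j = z_j - \frac{q(z_j)}{q'(z_j) - q(z_j) S_j(z)},
  \qquad
  S_j(z) = \sum_{l \neq j} \frac{1}{z_j - z_l}.
\end{equation}
It commutes with permutations of the vertices. The method is \emph{generally
convergent in degree $d$} if, for an open dense set of pairs $(q, z)$, the
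iterates $E_q^n(z)$ converge to a list of the zeros of $q$.

A periodic orbit is an \emph{attracting cycle} if $E_q$ is holomorphic along it
and the derivative over one period has spectral radius less than $1$. Such a
cycle persists under small changes of $q$, and the pairs $(q, z)$ that are
attracted to it form an open set.

We will use the theorem of Earle and Hamilton~\cite{eh} in the following form.
If a holomorphic map sends a bounded domain of $\C^n$ into a compact subset of
that domain, then its iterates converge locally uniformly to a fixed point. In
particular, the derivative at that point has spectral radius less than $1$.

\subsection{Polygons and their symmetries}
\label{subsec:sym}

Until the end of Section~\ref{sec:cycles} we assume
$$
  d = 6k \quad\text{with}\quad 6 \mid k,
  \qquad\text{and we put}\qquad
  \lambda = \frac{d + 1}{d - 1}.
$$
The polygons $P_b = (\omega^{bj})_j$, $b \in \Z/d$, form an orthogonal basis of
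$\C^d$. The multiples $xP_1$ are the \emph{regular polygons}. At a regular
polygon, the directions $P_0, P_1, P_2$ are the infinitesimal M\"obius
transformations, as in~\eqref{eq:jet}.

We work with the polynomials
$$
  q(z) = z^d + 1 + \sum_{m \in \{k, 2k, \dots, 5k\}} e_m z^m
$$
close to $q_0 = z^d + 1$. This family is closed under the reversal
$q^*(z) = z^d q(1/z)$.

Define $(Rz)_j = \omega^{-1} z_{j + 1}$, so that
$R P_{1 + \mu} = \omega^\mu P_{1 + \mu}$. The map $E_{q_0}$ commutes with $R$,
and every $E_q$ of the family commutes with $R^6$. The fixed space of $R^6$ is
$$
  V = \C P_1 \oplus V_0,
  \qquad
  V_0 = \spann(P_{1 + k}, P_{1 + 2k}, \dots, P_{1 + 5k}).
$$
Hence $E_q$ preserves $V$. At points of $V$ its derivative preserves both $V$
and the span $V^\perp$ of the remaining $P_b$.

The same is true of the \emph{inversion} $(Iz)_j = 1/z_{-j}$, because
$IR = R^{-1}I$. We have $I(xP_1) = x^{-1}P_1$, and the derivative of $I$ at this
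point maps $P_b$ to $-x^{-2}P_{2 - b}$.

Finally, for a multiple $m$ of $k$ let $(\pi_m z)_j = z_{(1 - m)j}$. Since
$d \mid k^2$, this is a permutation of the vertices. It preserves $V$ and
$V^\perp$, and
\begin{equation}
  \label{eq:pi}
  \pi_m P_{1 + \mu} = P_{1 + \mu - m} \ \ (k \mid \mu),
  \qquad
  \pi_m P_0 = P_0,
  \qquad
  \pi_m P_2 = P_{2 - 2m}.
\end{equation}

\section{The Iteration on Regular Polygons}
\label{sec:regular}

\subsection{A point-insertion rule}

The M\"obius equivariance of the method is known (see~\cite{reinke}). It becomes
visible when one step is written in terms of cross-ratios.

\begin{lem}
  \label{lem:moebius}
  Let $\zeta_1, \dots, \zeta_d$ be the zeros of $q$ and let $o$ be an auxiliary
  point in general position. The new vertex $z_j' = E_q(z)_j$ is the solution of
  $$
    \sum_{l} \crr(\zeta_l, o, z_j', z_j)
    - \sum_{l \neq j} \crr(z_l, o, z_j', z_j) = 1.
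  $$
  In particular, $I \circ E_q = E_{q^*} \circ I$.
\end{lem}
\begin{proof}
  We have
  $\crr(a, o, z_j', z_j)
  = \frac{z_j' - z_j}{o - z_j'}\big(\frac{z_j - o}{z_j - a} - 1\big)$.
  The first sum has one term more than the second. So the left hand side equals
  $\frac{z_j' - z_j}{o - z_j'}\big((z_j - o)\Sigma - 1\big)$ with
  $\Sigma = q'(z_j)/q(z_j) - S_j$. This is $1$ exactly if
  $\Sigma = 1/(z_j - z_j')$, which is~\eqref{eq:ea}.
\end{proof}

\subsection{Linearization}

It is convenient to write~\eqref{eq:ea} as
\begin{equation}
  \label{eq:F}
  z_j' = z_j\Big(1 - \frac{1}{F_j}\Big),
  \qquad
  F_j = \frac{z_j q'(z_j)}{q(z_j)} - z_j S_j.
\end{equation}
The quantity $z_j S_j = \sum_{l \neq j} (1 - z_l/z_j)^{-1}$ is scale invariant.
Adding the terms for $(j, l)$ and $(l, j)$ gives, for every polygon,
\begin{equation}
  \label{eq:mean}
  \frac1d \sum_j z_j S_j = \eta := \frac{d - 1}{2}.
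\end{equation}
For $0 \leq \mu < d$ we set $\gamma_\mu = \mu(d - \mu)/2$ and
$c_\mu = d^2 - 1 - 4\gamma_\mu \geq d^2/2 - 1$. For a number $x$ we abbreviate
$t = x^d$ and $\Delta = (d + 1)t - (d - 1)$, and define
$$
  h(x) = x\,\frac{(d - 1)t - (d + 1)}{\Delta},
  \qquad
  \alpha_\mu(x) = c_\mu \frac{(t + 1)^2}{\Delta^2},
  \qquad
  \beta_m(x) = \frac{4x^{m + 1}(m - (d - m)t)}{\Delta^2}.
$$
The map $h$ is Halley's iteration for $q_0$.

\begin{lem}
  \label{lem:linear}
  Let $t \neq 0, -1$ and $\Delta \neq 0$. Then $E_{q_0}(xP_1) = h(x)P_1$, and at
  $(q, z) = (q_0, xP_1)$ we have
  $$
    DE_q\, P_{1 + \mu} = \alpha_\mu(x) P_{1 + \mu},
    \qquad
    \frac{\partial E_q}{\partial e_m} = \beta_m(x) P_{1 + m}.
  $$
\end{lem}
\begin{proof}
  By symmetry and~\eqref{eq:mean}, a regular polygon has $z_j S_j = \eta$. Hence
  $F_j = F := \Delta/(2(t + 1))$, which gives $h$.

  Now let $z_j = x\omega^j(1 + u_j)$ with $u_j = u\omega^{\mu j}$. The first
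  variation of $z_j S_j$ is
  \begin{equation}
    \label{eq:gamma}
    u_j \sum_{l = 1}^{d - 1} \frac{1 - \omega^{\mu l}}{|1 - \omega^l|^2}
    = \frac{u_j}{2} \sum_{l = 1}^{d - 1}
      \big|1 + \omega^l + \dots + \omega^{(\mu - 1)l}\big|^2
    = \gamma_\mu u_j.
  \end{equation}
  Here we paired $l$ with $-l$ and then used Parseval's identity. The first
  variation of $z_j q_0'(z_j)/q_0(z_j)$ is $d^2 t\, u_j/(t + 1)^2$. So the
  eigenvalue on $P_{1 + \mu}$ is
  $$
    1 - \frac1F + \frac{1}{F^2}\Big(\frac{d^2 t}{(t + 1)^2} - \gamma_\mu\Big)
    = \frac{\Delta^2 - 2(t + 1)\Delta + 4d^2 t - 4\gamma_\mu(t + 1)^2}{\Delta^2}
    = \alpha_\mu(x).
  $$
  Finally, $\partial F_j/\partial e_m = z_j^m(m - (d - m)t)/(t + 1)^2$.
  Multiplying by $z_j/F^2$ gives $\beta_m(x)\omega^{(1 + m)j}$.
\end{proof}

\subsection{Collapsing orbits}

We need orbits on which a very large regular polygon is mapped to a single point
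after finitely many steps.

\begin{defn}
  A \emph{collapsing orbit} is a real sequence $(x_{-i})_{i \geq 0}$ with
  $x_0 = 0$, $x_{-i} \neq 0$ and $h(x_{-i}) = x_{-i + 1}$ for $i \geq 1$, and
  $x_{-i} \to +\infty$. For $m \in \{k, \dots, 5k\}$ its \emph{response} is
  \begin{equation}
    \label{eq:response}
    \sum_{i \geq 1} \beta_m(x_{-i}) \prod_{l = 1}^{i - 1} \alpha_m(x_{-l}).
  \end{equation}
\end{defn}

The series converges, because $\beta_m(x) \to 0$ and
$\alpha_m(x) \to c_m/(d + 1)^2 < 1$ as $x \to \infty$.

\begin{lem}
  \label{lem:orbits}
  For every $\tau > 0$ there are two collapsing orbits whose responses $A_m$ and
  $B_m$ satisfy
  $$
    A_k, A_{2k}, B_{2k} \neq 0
    \qquad\text{and}\qquad
    |A_{4k} B_{5k}| < \tau\, |A_k B_{2k}|.
  $$
\end{lem}
\begin{proof}
  Let $b = \lambda^{1/d}$. Then $b$ is the positive zero of $h$ and $1/b$ is its
  positive pole. Since $h' = \alpha_0 > 0$, the map $h$ is an increasing
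  bijection from $(1/b, \infty)$ to $\R$. Let $g$ be its inverse. As $h(x) < x$
  on this interval, the iterates $g^i(x)$ increase to $\infty$. For $x \geq 0$
  put
  $$
    r_m(x) = \sum_{i \geq 1} \beta_m(g^i x) \prod_{l = 1}^{i - 1} \alpha_m(g^l x).
  $$
  This series converges locally uniformly. All $g^i x$ are at least $b > 1$, so
  $r_m(x) < 0$ for $m < d/2$. The orbit $x_{-i} = g^i(0)$ therefore has responses
  $B_m = r_m(0)$ with $B_{2k} \neq 0$.

  The other orbit will stay near $\pm 1$ for a long time. On $(1/b, b]$ we have
  $(t + 1)/\Delta \geq 1/2$, hence $\alpha_\mu \geq c_\mu/4 > 1$. So
  $a \mapsto g(-a)$ is a contraction of $[0, b]$. Its fixed point is $1$, because
  $h(1) = -1$. Thus the sequence $a_0 = 0$, $a_{i + 1} = g(-a_i)$ converges to
  $1$. Since $h$ is odd, each $n \geq 1$ gives a collapsing orbit
  $$
    x_{-i} = (-1)^{n - i} a_i \quad (0 \leq i \leq n),
    \qquad
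    x_{-n - i} = g^i(a_n) \quad (i \geq 1).
  $$
  The functions $\alpha_m$ are even and the $\beta_m$ are odd. So the responses
  of this orbit are
  $$
    A_m = \prod_{l = 1}^n \alpha_m(a_l) \cdot
    \bigg[r_m(a_n) + \sum_{i = 0}^{n - 1}
      \frac{(-1)^i \beta_m(a_{n - i})}{\alpha_m(a_n) \cdots \alpha_m(a_{n - i})}
    \bigg].
  $$
  We have $\alpha_m(1) = c_m$ and $\beta_m(1) = 2m - d$. By dominated
  convergence the bracket tends to $r_m(1) + (2m - d)/(c_m + 1)$ as
  $n \to \infty$. This limit is negative for $m = k$ and $m = 2k$. The product in
  front of the bracket is $c_m^n$ times a positive factor that does not depend on
  $m$. Since $c_{4k} = 20k^2 - 1 < 26k^2 - 1 = c_k$, we get $A_{4k}/A_k \to 0$.
  Any sufficiently large $n$ will do.
\end{proof}

\section{Asymptotic Analysis of Small Polygons}
\label{sec:small}

In a very small polygon the vertices interact almost only with each other, and
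$E_q$ is close to the homogeneous map
$$
  G(z)_j = z_j + 1/S_j(z).
$$
It satisfies $G(P_1) = \lambda P_1$. Letting $x \to 0$ in
Lemma~\ref{lem:linear}, we find that $DG(P_1)$ has the eigenvalue
$c_\mu/(d - 1)^2$ on $P_{1 + \mu}$. This eigenvalue is $\lambda$ on $P_1$ and
$1$ on $P_0$ and $P_2$. On all other $P_b$, which are the directions that change
cross-ratios, it lies in $(0, 1)$. This is the behavior described
after~\eqref{eq:jet}. We now make it precise, first in $V$ and then in $V^\perp$.

\subsection{Symmetric polygons}

Let $x(z)$ denote the coefficient of $P_1$ in $z$, and write $z \in V$ as
$z = x(P_1 + v)$ with $v \in V_0$. In~\eqref{eq:F} the term $z_j S_j$ depends
only on $v$, and the other term of $F_j$ is $O(x^k)$. So in the coordinates
$(x, v)$ the map $E_q$ extends to a map $f_q$ that is holomorphic in $(x, v, q)$
near $(0, 0, q_0)$. The plane $x = 0$ is invariant. On it, both the new $v$ and
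the ratio of the new $x$ to the old one are those given by $G$.

The origin is a fixed point of $f_q$. The derivative there is multiplication by
$\lambda$ in $x$ and by $c_\mu/c_0$ on $P_{1 + \mu} \in V_0$. We put
$\theta = 3/4$ and note that
\begin{equation}
  \label{eq:theta}
  \frac{c_\mu}{c_0} \leq \frac{c_k}{c_0} < \frac{26}{36} < \theta
  \quad (\mu = k, \dots, 5k),
  \qquad\qquad
  \theta\lambda^5 \leq \frac34\Big(\frac{37}{35}\Big)^5 < 1.
\end{equation}

The first step is the classical parametrization of the unstable curve.

\begin{lem}
  \label{lem:chart}
  There is a map $\psi_q(\xi) = (\xi, 0) + O(\xi^2)$, holomorphic in $(\xi, q)$
  near $(0, q_0)$, with $f_q(\psi_q(\xi)) = \psi_q(\lambda\xi)$. For $q = q_0$ it
  has the form $(\varphi(\xi), 0)$ with $\varphi$ real on $\R$. Introduce
  coordinates $(\xi, w)$ by $(x, v) = \psi_q(\xi) + (0, w)$. Then there are
  $\rho, C > 0$ such that, for $|\xi|, |w|, |q - q_0| < \rho$, the image
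  $(\xi', w')$ under $f_q$ satisfies
  \begin{equation}
    \label{eq:normal}
    |\xi' - \lambda\xi| \leq C|\xi||w|,
    \qquad
    |w'| \leq \theta|w|.
  \end{equation}
\end{lem}
\begin{proof}
  Consider the operator $\psi \mapsto f_q(\psi(\cdot/\lambda))$ on maps
  $\psi = (\xi, 0) + \chi(\xi)$, with the norm $\sup |\chi|/|\xi|^2$ over a small
  disc. The linear part of $f_q$ has norm $\lambda$, and rescaling the argument
  contributes the factor $\lambda^{-2}$. So, for a small enough disc, the
  operator is a contraction of a suitable ball, uniformly in $q$. Its fixed
  point $\psi_q$ is the uniform limit of the iterates of $(\xi, 0)$, which gives
  the holomorphic dependence. For $q_0$ these iterates stay in the line $v = 0$,
  on which $f_{q_0}$ is the real map $h$.

  In the new coordinates, $\xi' - \lambda\xi$ vanishes on $\xi = 0$ and on
  $w = 0$, and $w'$ vanishes on $w = 0$. Together with~\eqref{eq:theta} this
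  gives~\eqref{eq:normal}.
\end{proof}

We write $Z_q(\xi, w)$ for the polygon with coordinates $(\xi, w)$. We take
$\rho$ so small that no vertex of these polygons is a zero of $q$.

\begin{prop}
  \label{prop:neck}
  There is $\rho_1 > 0$ such that
  $$
    K(z) = \lim_{n \to \infty} \lambda^{-n} x(G^n z)
  $$
  exists and is holomorphic on the cone $\{x(P_1 + v) : x \neq 0, |v| < \rho_1\}$.
  Let $\mathcal C$ be the part of this cone with $|x| < \rho_1$. For
  $Y \in \mathcal C$, $|q - q_0| < \rho$ and large $N$ we have
  $$
    E_q^N(\lambda^{-N} Y) = Z_q(\xi_N, w_N),
    \qquad
    |w_N| \leq \theta^N,
  $$
  and $\xi_N \to K(Y)$ uniformly in $Y$ and $q$.
\end{prop}
\begin{proof}
  Let $Y = x(P_1 + v)$. The initial coordinates satisfy $\lambda^N\xi_0 \to x$
  and $w_0 \to v$. If $\rho_1$ is small, then induction with~\eqref{eq:normal}
  gives
  \begin{equation}
    \label{eq:decay}
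    |w_n| \leq 2\rho_1\theta^n,
    \qquad
    |\xi_n| < \rho\lambda^{n - N}
    \qquad (0 \leq n \leq N),
  \end{equation}
  because the product $\prod_n (1 + 2C\rho_1\theta^n)$ is close to $1$. Now write
  $$
    \xi_N = \lambda^N\xi_0 \prod_{n < N} \frac{\xi_{n + 1}}{\lambda\xi_n}.
  $$
  The $n$-th factor is a holomorphic function of $(\xi_n, w_n, q)$ and differs
  from $1$ by $O(\theta^n)$. For fixed $n$ and $N \to \infty$ it converges
  uniformly to its value on the plane $x = 0$, which is
  $x(G^{n + 1}Y)/(\lambda x(G^n Y))$. The claims follow by dominated convergence
  and the homogeneity of $G$.
\end{proof}

By its definition, $K$ is homogeneous of degree one and satisfies $K(P_1) = 1$,
$K \circ G = \lambda K$ and $K \circ R = K$. A special role will be played by
$$
  U = \spann(P_1, P_{1 + 3k}),
$$
the fixed space of $R^2$. Its elements are unions of two concentric regular
$3k$-gons.

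\begin{lem}
  \label{lem:K}
  We have $DK(Y)P_{1 - k} = 0$ for all $Y \in U$ in the cone, and
  $D^2K(P_1)[P_{1 + k}, P_{1 - k}] \neq 0$.
\end{lem}
\begin{proof}
  The first claim holds because $R^2$ preserves $K$, fixes $Y$, and multiplies
  $P_{1 - k}$ by $\omega^{-2k} \neq 1$.

  For the second, let $z = P_1 + aP_{1 + k} + bP_{1 - k}$. Write
  $z_j = \omega^j(1 + u_j)$ and $z_j S_j = \eta + y_j$. By~\eqref{eq:mean} the
  mean of $y_j$ is exactly zero. By~\eqref{eq:gamma} we have
  $y_j = \gamma_k u_j$ up to terms of second order in $(a, b)$. The means of
  $u_j$ and $u_j^2$ are $0$ and $2ab$. Hence, up to terms of third order,
  $$
    x(Gz) = \frac1d \sum_j (1 + u_j)\Big(1 + \frac{1}{\eta + y_j}\Big)
    = \lambda + \frac{2\gamma_k(\gamma_k - \eta)}{\eta^3}\, ab.
  $$
  Since $R$ fixes no nonzero vector of $V_0$, we have
  $K(P_1 + v) = 1 + O(|v|^2)$. Let $\kappa$ be the coefficient of $ab$ in $K(z)$.
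  Comparing the coefficients of $ab$ in $\lambda K(z) = K(Gz)$ gives
  $$
    \lambda\kappa = \frac{2\gamma_k(\gamma_k - \eta)}{\eta^3}
    + \lambda\kappa\Big(\frac{c_k}{c_0}\Big)^2.
  $$
  As $\gamma_k = 5k^2/2 > \eta$, we conclude that $\kappa \neq 0$.
\end{proof}

\subsection{Perturbations that break the symmetry}

Let $J_N(Y, q)$ be the restriction to $V^\perp$ of the derivative of $E_q^N$ at
$\lambda^{-N}Y$.

\begin{prop}
  \label{prop:transversal}
  Let $q_N \to q_0$, and let $Y_N \in \mathcal C$ converge to
  $Y \in \mathcal C \cap U$. Then $J_N(Y_N, q_N)$ is bounded, and each of its
  limit points $\Pi$ satisfies
  $$
    \Pi(V^\perp) \subset \spann(P_0, P_2),
    \qquad
    \Pi P_0 \in \C P_0,
    \qquad
    \Pi P_b = 0 \ \text{ for } P_b \in V^\perp,\ b \not\equiv 0, 2 \bmod 3k.
  $$
\end{prop}
\begin{proof}
  By~\eqref{eq:F}, the Jacobian matrix of $E_q$ at $Z_q(\xi, w)$ extends
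  holomorphically to $\xi = 0$. At $(\xi, w) = (0, 0)$ it equals $DG(P_1)$, whose
  restriction to $V^\perp$ has norm $1$. So the $n$-th factor of $J_N$ has norm
  at most $1 + O(|\xi_n| + |w_n|)$. By~\eqref{eq:decay} these errors have a
  bounded sum. Thus the holomorphic maps $J_N$ are uniformly bounded, and hence
  locally equicontinuous. It therefore suffices to consider the limit points of
  $J_N(Y, q_0)$.

  In the last $\lfloor N/2 \rfloor$ factors of this product we replace $w_n$ by
  $0$. This changes the product by $O(\theta^{N/2})$. The new factors belong to
  regular polygons, so they are diagonal with entries
  $\alpha_\mu(\varphi(\xi_n))$. In their product, the entry of $P_{1 + \mu}$ is
  $(c_\mu/c_1)^{\lfloor N/2 \rfloor}$ times the bounded entry of $P_2$. We have
  $c_\mu < c_1$ for $2 \leq \mu \leq d - 2$, which proves the first claim.

  The orbit of $\lambda^{-N}Y$ under $E_{q_0}$ is fixed by $R^2$. So $\Pi$
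  commutes with $R^2$, and $\Pi P_b$ is a combination of those $P_c$ with
  $c \equiv b \bmod 3k$. This proves the other two claims.
\end{proof}

\section{Attracting Cycles}
\label{sec:cycles}

\begin{thm}
  \label{thm:main}
  Let $d = 6k$ be a multiple of $36$. There are arbitrarily small
  $e_k, e_{2k}, e_{4k} \in \C$ such that the Ehrlich--Aberth iteration for
  $$
    p(z) = z^{6k} + e_{4k} z^{4k} + e_{2k} z^{2k} + e_k z^k + 1
  $$
  has an attracting cycle in which no vertex is a zero of $p$. Moreover, there is
  $r > 0$ such that the regular polygons $r\lambda^M P_1$ are attracted to this
  cycle for all sufficiently large integers $M$.
\end{thm}

The cycle runs as follows. A large polygon follows one collapsing orbit and
lands near $0$. There it grows for a long time. After an inversion it is again a
large polygon, it follows the second collapsing orbit, and it grows once more.
The proof needs two more lemmas. The first describes the landing.

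Given a collapsing orbit, choose $\nu$ so large that
$x_{-\nu} = 1/\varphi(\xi_*)$ with $0 < \xi_* < \rho_1/2$, and that the earlier
points of the orbit are $1/\varphi(\lambda^{-i}\xi_*)$. This is possible because
$h(1/x) = 1/h(x)$ and $h$ is injective near $+\infty$. Put
$$
  H(\xi, w, q) = E_q^\nu\big(I Z_{q^*}(\xi, w)\big) \in V.
$$

\begin{lem}
  \label{lem:landing}
  The map $H$ is holomorphic near $(\xi_*, 0, q_0)$ and vanishes at this point.
  There, $\partial H/\partial\xi$ is a nonzero multiple of $P_1$, and
  $\partial H/\partial e_m$ is the response~\eqref{eq:response} times
  $P_{1 + m}$.
\end{lem}
\begin{proof}
  We have $H(\xi, 0, q_0) = h^\nu(1/\varphi(\xi))P_1$, and $h' \neq 0$ along the
  orbit. With Lemma~\ref{lem:linear} this gives all claims except the last.

  Let $\Gamma_q(\xi) = IZ_{q^*}(\xi, 0)$. By Lemmas~\ref{lem:moebius}
  and~\ref{lem:chart} we have $E_q(\Gamma_q(\xi)) = \Gamma_q(\lambda\xi)$. Hence
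  $H(\xi_*, 0, q) = E_q^{\nu + i}(\Gamma_q(\lambda^{-i}\xi_*))$ for every
  $i \geq 0$. We differentiate this with respect to $e_m$, using
  Lemma~\ref{lem:linear}. The result is a partial sum of~\eqref{eq:response}
  times $P_{1 + m}$, plus the image of
  $\partial_{e_m}\Gamma_q(\lambda^{-i}\xi_*)$ under $DE_{q_0}^{\nu + i}$. The
  latter vector is bounded in $i$, since $\Gamma_q(\xi) = \xi^{-1}P_1 + O(1)$
  uniformly in $q$. Its image tends to zero, since
  $\alpha_\mu(\infty) \leq 1/\lambda$ for all $\mu$.
\end{proof}

We take the two orbits of Lemma~\ref{lem:orbits} and mark their data with the
subscripts $A$ and $B$. In particular, the two values of $\xi_*$ are $\xi_A$ and
$\xi_B$. For $\eps = (\eps_1, \eps_2, \eps_4) \in \C^3$ and a large integer $N$
let
$$
  p = q_0 + \lambda^{-N}\big(\eps_1 z^k + \eps_2 z^{2k} + \eps_4 z^{4k}\big),
  \quad\text{so that}\quad
  p^* = q_0 + \lambda^{-N}\big(\eps_1 z^{5k} + \eps_2 z^{4k} + \eps_4 z^{2k}\big).
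$$
With an integer $\ell$ that will be chosen below, the two halves of the cycle are
$$
  T_A = E_p^N \circ \pi_k \circ E_p^{\nu_A} \circ I,
  \qquad
  T_B = E_{p^*}^{N + \ell} \circ \pi_{2k} \circ E_{p^*}^{\nu_B} \circ I.
$$
We apply them to the polygons
\begin{equation}
  \label{eq:scaled}
  Z_{p^*}(\xi_A + \lambda^{-N}\sigma, \lambda^{-N}w)
  \qquad\text{and}\qquad
  Z_p(\xi_B + \lambda^{-N}\sigma, \lambda^{-N}w),
\end{equation}
respectively, where $\sigma \in \C$ and $w \in V_0$. Consider the polygons
obtained right after the permutation, and magnify them by $\lambda^N$ and
$\lambda^{N + \ell}$, respectively. By Lemma~\ref{lem:landing}
and~\eqref{eq:pi}, they converge as $N \to \infty$, locally uniformly in
$(\sigma, w, \eps)$, to
\begin{align*}
  Y_A &= A_k\eps_1 P_1 + A_{2k}\eps_2 P_{1 + k} + A_{4k}\eps_4 P_{1 + 3k}
  + \kappa_A \sigma P_{1 - k} + L_A w,
  \\
  Y_B &= \lambda^\ell\big(B_{2k}\eps_4 P_1 + B_{4k}\eps_2 P_{1 + 2k}
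  + B_{5k}\eps_1 P_{1 + 3k} + \kappa_B \sigma P_{1 - 2k} + L_B w\big).
\end{align*}
Here $\kappa_A, \kappa_B \neq 0$ are constants and $L_A, L_B$ are linear maps.

In the next lemma, the first two equations close up the cycle. The third is a
tangency, which will remove the expansion in the direction of $P_1$.

\begin{lem}
  \label{lem:system}
  If $\tau$ in Lemma~\ref{lem:orbits} is small enough, then $\ell$ can be chosen
  such that, at $\sigma = 0$ and $w = 0$, the system
  \begin{equation}
    \label{eq:system}
    K(Y_A) = \xi_B,
    \qquad
    K(Y_B) = \xi_A,
    \qquad
    DK(Y_A)P_{1 - k} = 0
  \end{equation}
  has a solution $\eps^\circ$ with invertible Jacobian matrix and with
  $Y_A, Y_B \in \mathcal C \cap U$.
\end{lem}
\begin{proof}
  We look for a solution with $\eps_2 = 0$. Then $Y_A, Y_B \in U$, and the third
  equation holds identically by Lemma~\ref{lem:K}. Substitute
  $A_k\eps_1 = \xi_B a$ and $\lambda^\ell B_{2k}\eps_4 = \xi_A b$. The first two
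  equations become
  $$
    K(aP_1 + \tau_1 b P_{1 + 3k}) = 1,
    \qquad
    K(bP_1 + \tau_2 a P_{1 + 3k}) = 1,
  $$
  where
  $$
    \tau_1 = \lambda^{-\ell}\,\frac{\xi_A A_{4k}}{\xi_B B_{2k}},
    \qquad
    \tau_2 = \lambda^{\ell}\,\frac{\xi_B B_{5k}}{\xi_A A_k}.
  $$
  Since $|\tau_1\tau_2| < \tau$, we can choose $\ell$ such that
  $|\tau_1|, |\tau_2| \leq \sqrt{\lambda\tau}$. For $\tau_1 = \tau_2 = 0$ the two
  equations read $a = b = 1$. By the implicit function theorem they have a
  nondegenerate solution near $(1, 1)$ as soon as $\tau$ is below a bound that
  depends only on $K$. For small $\tau$ we then have $Y_A, Y_B \in \mathcal C$,
  and $Y_A/\xi_B$ is as close to $P_1$ as we wish.

  The derivatives of the third equation with respect to $\eps_1$ and $\eps_4$
  vanish. Its derivative with respect to $\eps_2$ is
  $A_{2k}\, D^2K(Y_A)[P_{1 + k}, P_{1 - k}]$. For small $\tau$ this is not zero,
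  by Lemma~\ref{lem:K} and homogeneity. So the Jacobian matrix is block
  triangular and invertible.
\end{proof}

From now on the two orbits and $\ell$ are fixed, and only $N$ tends to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We first choose the coefficients. By Proposition~\ref{prop:neck}, the images of
  the polygons~\eqref{eq:scaled} under $T_A$ and $T_B$ have the form
  $Z_p(X_A, W_A)$ and $Z_{p^*}(X_B, W_B)$. The functions $X_A, W_A, X_B, W_B$ are
  holomorphic in $(\sigma, w, \eps)$ on a neighborhood of $(0, 0, \eps^\circ)$
  that does not depend on $N$. Uniformly on this neighborhood,
  \begin{equation}
    \label{eq:limits}
    X_A \to K(Y_A),
    \qquad
    X_B \to K(Y_B),
    \qquad
    W_A, W_B = O(\theta^N).
  \end{equation}
  The derivatives converge as well. So the three equations
  \begin{equation}
    \label{eq:exact}
    X_A = \xi_B,
    \qquad
    X_B = \xi_A,
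    \qquad
    \kappa_A^{-1}\,\partial X_A/\partial\sigma = 0
    \qquad\text{at } \sigma = 0,\ w = 0
  \end{equation}
  converge to~\eqref{eq:system}. By Lemma~\ref{lem:system} they have, for all
  large $N$, a solution $\eps = \eps(N)$ with $\eps(N) \to \eps^\circ$. This
  defines $p$, and $p \to q_0$ as $N \to \infty$.

  Next we find the cycle inside $V$. By~\eqref{eq:exact} and Cauchy's estimates,
  there is a constant $C_1$ independent of $N$ such that, near
  $(\sigma, w) = (0, 0)$,
  $$
    |X_A - \xi_B| \leq C_1(|\sigma|^2 + |w|),
    \qquad
    |X_B - \xi_A| \leq C_1(|\sigma| + |w|).
  $$
  Put $\delta = 1/(8C_1^2)$ and consider the domain
  $$
    \mathcal B = \big\{(\sigma, w) :
    |\sigma| < \delta\lambda^{-2N},\ |w| < \delta^2\lambda^{-4N}\big\}.
  $$
  In the coordinates~\eqref{eq:scaled}, the map $T_A$ sends
  $(\sigma, w) \in \mathcal B$ to $(\sigma', w') = \lambda^N(X_A - \xi_B, W_A)$.
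  Then $T_B$ sends $(\sigma', w')$ to
  $(\sigma'', w'') = \lambda^N(X_B - \xi_A, W_B)$. By~\eqref{eq:limits}
  and~\eqref{eq:theta}, both $w'$ and $w''$ are
  $O((\lambda\theta)^N) = o(\lambda^{-4N})$. Furthermore,
  $$
    |\sigma'| \leq 2C_1\delta^2\lambda^{-3N},
    \qquad
    |\sigma''| \leq C_1\lambda^N(|\sigma'| + |w'|)
    \leq \tfrac14\delta\lambda^{-2N} + o(\lambda^{-3N}).
  $$
  So for large $N$ the map $T = T_B \circ T_A$ sends $\mathcal B$ into
  $\frac12\mathcal B$. By the theorem of Earle and Hamilton, $T$ has a fixed
  point $y$ that attracts all of $\mathcal B$, and $DT(y)$ has spectral radius
  less than $1$ on $V$.

  We now turn to $V^\perp$, which $DT(y)$ preserves by Section~\ref{subsec:sym}.
  As $N \to \infty$, the coordinates $(\sigma, w)$ of $y$ and of $T_A(y)$ tend to
  zero. So the two magnified landing polygons converge to the points
  $Y_A, Y_B \in \mathcal C \cap U$ of Lemma~\ref{lem:system}, and
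  Proposition~\ref{prop:transversal} applies. Therefore the derivatives of $T_A$
  at $y$ and of $T_B$ at $T_A(y)$ are bounded on $V^\perp$. Each of their limit
  points has the form
  $$
    \Theta = \Pi \circ \pi_m \circ D_0,
    \qquad m \in \{k, 2k\},
  $$
  where $D_0$ is the derivative of $E_{q_0}^\nu \circ I$ at a regular polygon. By
  Lemma~\ref{lem:linear} and Section~\ref{subsec:sym}, $D_0$ maps $P_0$ into
  $\C P_2$ and $P_2$ into $\C P_0$. By~\eqref{eq:pi} we have $\pi_m P_0 = P_0$
  and $\pi_m P_2 = P_{2 - 2m}$. Moreover $2 - 2m \not\equiv 0, 2 \bmod 3k$ for
  both values of $m$. Proposition~\ref{prop:transversal} thus yields
  $$
    \Theta(V^\perp) \subset \spann(P_0, P_2),
    \qquad
    \Theta P_2 \in \C P_0,
    \qquad
    \Theta P_0 = 0.
  $$
  Any product of three such maps is zero. Hence every limit point of the bounded
  sequence $DT(y)|_{V^\perp}$ is nilpotent, and the spectral radius of
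  $DT(y)|_{V^\perp}$ tends to zero. We fix a large $N$. Then $y$ is an attracting
  fixed point of $T$ in all of $\C^d$.

  By Lemma~\ref{lem:moebius}, $I \circ T \circ I$ is an iterate of $E_p$ followed
  by a permutation of the vertices. The permutation commutes with $E_p$, so some
  iterate of $I \circ T \circ I$ is an iterate of $E_p$. Each polygon on the
  orbit of $Iy$ is, up to relabelling and inversion, either one of the polygons
  $Z_p(\xi, w)$, $Z_{p^*}(\xi, w)$ with $\xi \neq 0$, or close to $xP_1$ for a
  point $x \neq 0$ of a collapsing orbit. In both cases its vertices are finite,
  nonzero, pairwise distinct, and not zeros of $p$. So $Iy$ lies on an attracting
  cycle of $E_p$ with the required property.

  It remains to treat the regular polygons. The point $Z_{p^*}(\xi_A, 0)$ is the
  center of $\mathcal B$, so it lies in the open basin of the corresponding cycle
  of $E_{p^*}$. By Proposition~\ref{prop:neck}, now with the polynomial fixed,
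  $E_{p^*}^M(\lambda^{-M}\xi_A P_1)$ converges to this point as $M \to \infty$.
  Applying $I$ gives the last claim with $r = 1/\xi_A$.
\end{proof}

\section{Consequences}
\label{sec:consequences}

\begin{cor}
  \label{cor:alldegrees}
  For every $d \geq 36$ there is a nonempty open set of polynomials of degree $d$
  whose Ehrlich--Aberth iteration has an attracting cycle that is not a list of
  the zeros. In particular, the method is not generally convergent in degree $d$.
\end{cor}
\begin{proof}
  Take $p$ of degree $36$ from Theorem~\ref{thm:main}. Choose distinct points
  $\zeta_{37}, \dots, \zeta_d$ that are neither zeros of $p$ nor vertices of the
  cycle. Let $q = p \cdot \prod_{l > 36}(z - \zeta_l)$, and append the vertices
  $z_l = \zeta_l$ to each polygon of the cycle. Their contributions to $q'/q$ and
  to $S_j$ cancel, so the first $36$ vertices move according to $E_p$. For
  $l > 36$, Equation~\eqref{eq:ea} gives
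  $z_l' - \zeta_l = O(|z_l - \zeta_l|^2)$. So we obtain a cycle of $E_q$, and
  along it the Jacobian matrices are block triangular with diagonal blocks $DE_p$
  and $0$. This cycle is attracting, and therefore it persists for all
  polynomials near $q$.
\end{proof}

Aberth~\cite{aberth} proposed to start from equally spaced points on a circle
that is centered at the centroid of the zeros and encloses them, with a fixed
angular offset. Neither the offset nor a large radius guarantees success.

\begin{cor}
  \label{cor:start}
  Let $d$ be a multiple of $36$ and let $\phi \in \R$. There is a polynomial $p$
  of degree $d$ with simple zeros, and there are arbitrarily large radii $r$,
  with the following property. For every polynomial $q$ sufficiently close to $p$
  (depending on $r$), with centroid of zeros $c$, the iteration $E_q$ started at
  $z_j = c + re^{\mathrm{i}\phi}\omega^j$ does not converge to the zeros.
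\end{cor}
\begin{proof}
  The polynomial of Theorem~\ref{thm:main} is close to $z^d + 1$, so its zeros
  are simple, and their centroid is $0$. Rotate the zeros by the angle $\phi$.
  The claim follows from Lemma~\ref{lem:moebius} and from the openness of the set
  of attracted pairs $(q, z)$.
\end{proof}

\begin{rem}
  The proof gives neither explicit coefficients nor a lower bound for the size of
  the basin, so it does not conflict with the reliability of the method in
  practice. It leaves open the degrees $3 \leq d \leq 35$. It also does not cover
  the Gauss--Seidel variant, in which each new vertex is used immediately,
  because that variant does not preserve regular polygons.
\end{rem}

\end{document}
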